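# The full law of clustered branching Brownian motions in confined geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider individuals that diffuse, reproduce and die in a bounded domain, starting from the fundamental mode. Their pair correlation function is known explicitly. We determine, in total variation, the probability law of the entire configuration of a large population, both at finite and at long times. It is the law of independent particles reweighted by an explicit pair potential, which is of Yukawa type for reflecting walls. The formula holds for every offspring distribution of finite variance in dimensions one and two, and for binary branching in dimension three. At long times, the growth rate must also be less than twice the spectral gap. We prove that the formula fails in all the remaining cases. In particular, two three-dimensional systems with identical concentrations and pair correlations can be told apart from a single snapshot, with vanishing probability of error.

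## I. Introduction

Neutrons in a multiplying medium and colonies of micro-organisms are commonly modelled by branching Brownian motions. Since individuals are born next to their parents, such populations develop patches that the mean concentration does not reveal [1–4]. For confined systems, Zoia, Dumonteil, Mazzolo, de Mulatier and Rosso [1] expressed the pair correlation function in terms of the Green's function. They found that its leading part becomes spatially flat after the mixing time, and concluded that clustering is transient.

This analysis was later extended to population control [5] and to delayed neutrons [6]. In the probability literature, the long-time asymptotics of all moments are known [7], as are the survival probability, the Yaglom limit and the limiting genealogy of critical systems [8–11]. The finest results on spatial fluctuations are central limit theorems for sums of a test function over the particles [8,12,13], and for $U$-statistics with a fixed kernel [14].

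All these results concern averages of fixed test functions. They do not give the likelihood of an observed configuration, and they say nothing about events that depend on arbitrarily small distances. It has thus remained unclear whether the pair correlation function is a complete description of clustering.

In this work we answer this question by computing the law of the configuration in total variation, that is, uniformly over all events. We also find the exact range of validity of the result. It involves the dimension, the spectral gap and the largest number of offspring, a parameter that the pair correlation function does not see.

Gaussian corrections of a similar form appear in the entropy of open lattice gases [15] and in mean-field partition functions [17]. Gaussian fluctuations and local total variation bounds are known for a reaction–diffusion steady state [16]. Our derivation draws on Le Cam's convolution method [18], on Hoeffding's orthogonal decomposition [19], and on the principle that smoothing turns a central limit theorem into a local one [20]. Its main new ingredient is an expansion of the backward equation in total variation.

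Sec. II defines the observables and Sec. III states the results. Sec. IV works out the one-dimensional box, and Sec. V concludes. The proofs are given in the Appendices.

## II. The physical observables

Let $V\subset\mathbb R^d$ be a bounded connected open set with a Lipschitz boundary, which is either reflecting or absorbing. Each particle diffuses with coefficient $D$. At rate $\lambda>0$ it is replaced by $k$ descendants, with probability $q_k$. We write
$$\nu_1=\sum_k kq_k,\qquad \nu_2=\sum_k k(k-1)q_k,\qquad k_{\max}=\sup\{k:q_k>0\}\le\infty .$$
Throughout, we assume that $q_0>0$ and $0<\nu_2<\infty$.

Let $\mathcal G_t(x,y)$ be the Green's function of $\mathcal L=D\nabla^2+\lambda(\nu_1-1)$, and let $\mathcal G_tf=e^{t\mathcal L}f$. The eigenvalues of $\mathcal L$ are $\alpha_0>\alpha_1\ge\cdots$, and its eigenfunctions $\varphi_k$ are orthonormal for Lebesgue measure. At time zero, $N$ particles are drawn independently from the equilibrium distribution
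$$\mu(dx)=p(x)\,dx,\qquad p=\varphi_0\Big/\!\int_V\varphi_0 .$$
Scalar products and operator kernels refer to $\mu$ from now on. We write $\|\cdot\|_2$ for the $L^2$ norm, which for a kernel is the Hilbert–Schmidt norm. The projection onto constants is $J$, and $f$ is called centered if $Jf=0$.

Let $\Xi_t$ be the configuration at time $t$, $n_t$ its size, and $\Xi_t[f]=\sum_{x\in\Xi_t}f(x)$. The concentration is $Ne^{\alpha_0t}p$. The pair correlation function of Ref. [1] is $g_t=(e^{-\alpha_0t}K_t-1)/N$, where
$$K_t(x,y)=\frac{\lambda\nu_2}{p(x)p(y)}\int_0^t ds\,e^{-\alpha_0s}\int\mu(dz)\,\mathcal G_s(x,z)\mathcal G_s(y,z).\tag{1}$$
Equivalently, for $N=1$,
$$\mathbb E\,\Xi_t[f]^2=e^{\alpha_0t}\langle f,(1+K_t)f\rangle,\qquad \langle f,K_tf\rangle=\lambda\nu_2\int_0^t e^{-\alpha_0s}\|\mathcal G_sf\|_2^2\,ds .\tag{2}$$

Our observable is the law $P$ of the whole configuration $\Xi_t$. We study three regimes, each with its own operator $K$.

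- **(A) Finite times.** Here $t>0$ is fixed and $N\to\infty$. We set $K=K_t-e^{\alpha_0t}J$.
- **(B) Long times, subcritical.** Here $\alpha_0<0$, $t\to\infty$ and $Ne^{\alpha_0t}\to\infty$. We set $K=K_\infty$.
- **(C) Long times, critical or supercritical.** Here $\alpha_0\ge0$, $t\to\infty$, and $N=N(t)\ge1$ is arbitrary. The law $P$ is conditioned on $n_t>0$. When $\alpha_0>2\alpha_1$, we define $K$ by
$$\langle f,Kf\rangle=\lambda\nu_2\int_0^\infty e^{-\alpha_0s}\|\mathcal G_s(1-J)f\|_2^2\,ds .\tag{3}$$

We compare $P$ with a law $Q$ that has no clustering. In regimes (A) and (B), $Q$ is the Poisson process of intensity $m\mu$, with $m=Ne^{\alpha_0t}$. In regime (C), the number $n$ of particles has the same law under $Q$ as under $P$, their positions are independent with law $\mu$, and we set $m=n$.

The total variation norm is denoted by $\|\cdot\|$, so that mutually singular laws are at distance $2$.

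## III. The law of the fluctuations around equilibrium

For $d\le3$, the operator $K$ is Hilbert–Schmidt and $1+K$ is bounded below by a positive constant (Appendices A and C). Let $\kappa_j$ be the eigenvalues of $K$, and introduce the pair potential
$$W=K(1+K)^{-1},\tag{4}$$
with eigenvalues $w_j=\kappa_j/(1+\kappa_j)$. To a configuration $x_1,\dots,x_n$ we assign the weight
$$\Lambda={\det}_2(1-W)^{1/2}e^{H},\qquad H=\frac1m\sum_{i<j}W(x_i,x_j)-\sum_i(W1)(x_i)+\frac m2\langle1,W1\rangle ,\tag{5}$$
where ${\det}_2(1-W)=\prod_j(1-w_j)e^{w_j}$. In regime (C) we have $W1=0$, and only the pair term remains.

**Theorem 1.** *Suppose that $d\le2$, or that $d=3$ and $k_{\max}=2$. In regime (C), suppose also that $\alpha_0>2\alpha_1$. Then, in each of the three regimes,*
$$\lim_{\rho\to\infty}\limsup\,\big\|P-\min(\Lambda,\rho)\,Q\big\|=0 .\tag{6}$$
*Under $Q$, the weight $\Lambda$ converges in law to*
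$$\Lambda_\infty=\prod_j(1+\kappa_j)^{-1/2}e^{w_jZ_j^2/2},\tag{7}$$
*where the $Z_j$ are independent standard Gaussian variables.*

Since $\Lambda_\infty$ is positive and has mean one, $dP/dQ=\Lambda\,(1+o(1))$ in probability under both laws. The two laws are therefore mutually contiguous: a sequence of events has vanishing probability under one if and only if it does under the other. Moreover,
$$\|P-Q\|\to\mathbb E|\Lambda_\infty-1|>0,\qquad \int\sqrt{dP\,dQ}\to\prod_j\frac{(1+\kappa_j)^{1/4}}{(1+\kappa_j/2)^{1/2}} .\tag{8}$$
The truncation at $\rho$ only removes atypical configurations. It is needed because $e^H$ may fail to be integrable.

The condition $\alpha_0>2\alpha_1$ always holds at criticality. Equation (8) then shows that clustering never disappears. The flat part of $g_t$ found in Ref. [1] describes the fluctuations of the total population. Once this population is given, the positions stay at a positive distance from independence at all long times.

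For reflecting walls, $K$ is diagonal in the eigenfunctions, with $\kappa_k=\lambda\nu_2/(\alpha_0-2\alpha_k)$ for $k\ge1$. On centered functions, regime (C) thus gives
$$W=\frac{\lambda\nu_2}{2D}\,\big(\xi^{-2}-\nabla^2\big)^{-1},\qquad \xi^2=\frac{2D}{\lambda\nu_2-\alpha_0}.\tag{9}$$
Typical configurations are those of a gas with an attractive Yukawa interaction of range $\xi$. The range is finite even at criticality, where the correlations $K$ are of Coulomb type and extend over the whole system.

None of the restrictions in Theorem 1 on $d$, $k_{\max}$ and $\alpha_0$ can be relaxed.

**Theorem 2.** *(i) We have $\|P-Q\|\to2$ in each of the following cases:*

- *$d\ge4$;*
- *$d=3$ and $k_{\max}\ge4$;*
- *regime (C) with $\alpha_0\le2\alpha_1$.*

*(ii) In the only remaining case, $d=k_{\max}=3$, there is a $c>0$ such that $\liminf\|P-\min(\Lambda,\rho)Q\|\ge c$ for every $\rho$.*

The threshold $\alpha_0=2\alpha_1$ is familiar from central limit theorems [8,12,13]. The condition on the offspring can be summarized as
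$$(d-2)(k_{\max}-1)<2 ,\tag{10}$$
and it has a simple interpretation. About $m\epsilon^2$ litters of $j$ siblings are young enough to fit in a ball of radius $\epsilon$. Independent points form about $m^j\epsilon^{d(j-1)}$ such groups by chance. The tightest litters have $\epsilon\sim m^{-1/2}$, and chance groups outnumber them exactly when $(d-2)(j-1)<2$.

Every model has a binary counterpart with the same concentration and the same pair correlation function. Its birth rate is $\lambda\nu_2/2$ and its death rate is $\frac\lambda2\sum_kq_k(k-1)(k-2)>0$. In regimes (A) and (B), the two theorems compare a model with this counterpart:

- For $d\le2$, the distance between the two laws tends to $0$, so the pair correlation function is a complete description.
- For $d=3$ and $k_{\max}=3$, the distance stays bounded away from $0$.
- For $d=3$ and $k_{\max}\ge4$, the distance tends to $2$.

## IV. One-dimensional box

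Take $V=(-L,L)$ in regime (C), and let $\lambda_D=\pi^2D/(2L)^2$ be the mixing rate.

### A. Reflecting boundaries

Here $\alpha_k=\alpha_0-k^2\lambda_D$, so Theorem 1 applies exactly when $\alpha_0<2\lambda_D$. For faster growth, one snapshot reveals the clustering with vanishing probability of error, although $g_t$ tends to a constant.

At criticality, set $\theta=2L/\xi=L\sqrt{2\lambda\nu_2/D}$. Then $\kappa_k=\theta^2/(\pi k)^2$, and Eq. (9) yields, for $x\le y$,
$$W(x,y)=\frac{\theta}{\sinh\theta}\cosh\frac{L+x}{\xi}\,\cosh\frac{L-y}{\xi}-1 .\tag{11}$$
We now use $\prod_k(1+\kappa_k)=\sinh\theta/\theta$ and $\sum_kw_k=(\theta\coth\theta-1)/2$. In the sense of Eq. (6), the density of the positions, given their number $n$, is
$$\frac1{(2L)^n}\sqrt{\frac{\theta}{\sinh\theta}}\;\exp\Big[\frac{\theta\coth\theta-1}{4}+\frac1n\sum_{i<j}W(x_i,x_j)\Big].\tag{12}$$
The overlap with independent particles follows from Eq. (8):
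$$\int\sqrt{dP\,dQ}\to\Big(\frac{\sinh\theta}{\theta}\Big)^{1/4}\Big(\frac{\theta/\sqrt2}{\sinh(\theta/\sqrt2)}\Big)^{1/2}.\tag{13}$$
This limit does not depend on $N$. For large boxes it decays as $e^{-(\sqrt2-1)\theta/4}$, up to a power of $\theta$.

### B. Absorbing boundaries

Now $\alpha_k=\alpha_0-k(k+2)\lambda_D$, and the threshold moves to $\alpha_0=6\lambda_D$. Below it, expanding Eq. (3) in eigenfunctions gives
$$K(x,y)=\lambda\nu_2\sum_{i,j\ge1}\frac{A_{i,j}\,\psi_i(x)\psi_j(y)}{[i(i+2)+j(j+2)]\lambda_D-\alpha_0},\qquad \psi_i=\frac{\varphi_i}{p}-\int_V\varphi_i .\tag{14}$$
The $A_{i,j}=\int\varphi_i\varphi_j\,d\mu$ are the coefficients introduced in Ref. [1]. By Eqs. (4) and (5), they determine the law of the positions.

## V. Conclusions

We have obtained the full law of a large confined population of branching Brownian motions from its Green's function. We have also determined exactly when this law is a pair-potential reweighting of independent particles. In three dimensions, the answer depends on the largest litter size.

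We have not obtained rates of convergence, nor identified the limit in the borderline case $d=k_{\max}=3$. The three-dimensional effect occurs at distances of order $m^{-1/2}$. It should therefore be expected in neutron transport only where the diffusion approximation holds on that scale.

## Appendix A: Estimates on the Green's function

The constants $c,C>0$ may change from line to line. They may depend on the model and on a fixed time horizon. Set $w=1/p$ and $R_s(z,y)=\mathcal G_s(z,y)/p(y)$. Note that $p$ is bounded, $\int w\,d\mu=|V|$, and
$$\int\mu(dz)\,R_s(z,y)=e^{\alpha_0s}.\tag{A1}$$

We use the following heat kernel bounds, from Ref. [21] (Theorem 1.1) for absorbing walls and from Ref. [22] for reflecting walls. For bounded $s$, the function $\mathcal G_s(z,y)$ lies between two expressions of the form
$$Cs^{-d/2}\,\frac{p(z)p(y)}{p(z_s)p(y_s)}\,e^{-c|z-y|^2/s}.$$
Here $z_s$ is a point whose distance from $z$ is at most $C\sqrt s$, and whose distance from $\partial V$ is at least $c\sqrt s$.

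For reflecting walls $p$ is constant. For absorbing walls, comparison with the free kernel at $z=y$ gives $p(z)\le Cp(z_s)$, and a Harnack chain gives $p(z_s)\le C(1+|z-y|/\sqrt s)^Cp(y_s)$. In both cases,
$$R_s(z,y)\le Cw(z)\,s^{-d/2}e^{-c|z-y|^2/s}.\tag{A2}$$
Also, for $s$ in a compact subset of $(0,\infty)$,
$$c\,p(z)p(y)\le\mathcal G_s(z,y)\le C\,p(z)p(y).\tag{A3}$$
Equation (A2) and the Cauchy–Schwarz inequality imply that
$$\|R_s(z,\cdot)\|_2^2\le Cs^{-d/2}w(z),\qquad \mathcal G_sw\le Cw,\qquad \mathcal G_s\sqrt w\le C\sqrt w .\tag{A4}$$

Let $h=\varphi_0\int_V\varphi_0$. For $s\ge1$, the eigenfunction expansion gives
$$|R_s(z,y)-e^{\alpha_0s}h(z)|\le e^{\alpha_1(s-1)}\frac{\sqrt{\mathcal G_1(z,z)\mathcal G_1(y,y)}}{p(y)}\le Ce^{\alpha_1s}.\tag{A5}$$

For bounded $s$, the operator $\mathcal G_s$ is bounded on $L^2(\mu)$, by (A1) and Schur's test. By (A4), its Hilbert–Schmidt norm is at most $Cs^{-d/4}$. Hence $K_t$ is Hilbert–Schmidt for $d\le3$.

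By (A1), $\mathcal G_s$ preserves centered functions. By (A5), $\mathcal G_s(1-J)$ has Hilbert–Schmidt norm at most $Ce^{\alpha_1s}$ for $s\ge1$. It follows that $K$ is bounded in all three regimes, and Hilbert–Schmidt for $d\le3$.

## Appendix B: The population at an earlier time

Fix $T>0$, with $T<t$ in regime (A). Let $\mathcal F$ be the history up to time $t-T$, and let $x_1,\dots,x_\ell$ be the positions at that time. From now on we condition on $\ell>0$, and we set
$$b=\mathbb E\,\ell,\qquad M=\sum_ip(x_i),\qquad m_T=\ell e^{\alpha_0T}.$$
The points $x_i$ have mean measure $b\mu$. For centered $f$, Eqs. (2) and (A5) give
$$\mathbb E\Big(\sum_if(x_i)\Big)^2\le Cb\,\|f\|_2^2\Big(1+\int_0^te^{(2\alpha_1-\alpha_0)s}ds\Big).\tag{B1}$$
The last factor is bounded, except in regime (C) with $\alpha_0\le2\alpha_1$.

**Lemma 1.** *We have $b\to\infty$, and $\ell/b$ is bounded away from $0$ and $\infty$ in probability. For bounded $f$, we have $\ell^{-1}\sum_if(x_i)\to\langle1,f\rangle$ and $n_t/m_T\to1$ in probability.*

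*Proof.* The upper bound on $\ell/b$ is Markov's inequality.

By Eq. (2), the unconditioned relative variance of $n_t$ is at most $Ce^{-\alpha_0t}N^{-1}(1+\int_0^te^{\alpha_0s}ds)$. When this tends to zero, Chebyshev's inequality gives the lower bound. Passing to subsequences, two cases remain: $\alpha_0=0$ with $N=O(t)$, and $\alpha_0>0$ with $N$ bounded. They follow from the classical limit theorems for one ancestor [8–10], whose short proofs we recall in our setting.

*Critical case.* For $0<\epsilon\le1$, let $u_s(x)=1-\mathbb E_x(1-\epsilon)^{n_s}$. It solves $\partial_su=\mathcal Lu-\psi(u)$, where
$$\psi(u)=\lambda\sum_kq_k[(1-u)^k-1+ku].$$
We have $cu^2\le\psi(u)\le Cu^2$, and $\psi(u)\sim\lambda\nu_2u^2/2$ as $u\to0$. The mean $a_s=\langle1,u_s\rangle$ obeys $a_s'=-\langle1,\psi(u_s)\rangle\le-ca_s^2$. Thus $a_s\le C/s$, and $u_s\le C/s$ by (A3).

For fixed $s_0$, the Feynman–Kac formula gives $u_s=(1+O(1/s))\,\mathcal G_{s_0}u_{s-s_0}$. Letting $s\to\infty$ and then $s_0\to\infty$, Eq. (A5) shows that $u_s/a_s\to h$, uniformly in $x$ and $\epsilon$. For bounded $s$, the ratio $u_s/a_s$ is bounded. Therefore, uniformly in $\epsilon$,
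$$1/a_t=1/\epsilon+\sigma t+o(t),\qquad \sigma=\lambda\nu_2\|h\|_2^2/2 .$$
The choices $\epsilon=1$ and $\epsilon=1/(\eta t)$ give, for one ancestor,
$$\mathbb P(n_t>0)\sim1/(\sigma t),\qquad \limsup\mathbb P(n_t\le\eta t\mid n_t>0)\le C\eta .$$
For $N=O(t)$, it follows that $b$ is of order $t$. The first surviving family then supplies the lower bound on $\ell/b$.

*Supercritical case.* Let $M_s=\Xi_s[p]$. Given $\Xi_s$, extinction within one unit of time has probability at least $e^{-CM_s}$. Hence $M_s\to\infty$ along integer times on the event of survival. Given $\Xi_s$, and for $t\ge s+1$, the variable $e^{-\alpha_0(t-s)}n_t$ has mean at least $cM_s$ and variance at most $CM_s$. So survival has positive probability, and $b$ is of order $e^{\alpha_0t}$. Chebyshev's inequality, with $s$ large, gives the lower bound.

Finally, the right-hand side of (B1) is $o(b^2)$ in every regime, which proves the law of large numbers. Given $\mathcal F$, the size $n_t$ has mean $\sum_i\mathcal G_T1(x_i)\sim m_T$ and variance $O(\ell)$. ∎

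Lemma 1 holds along every admissible sequence $(N,t)$, so its bounds on $\ell/b$ are uniform in $T$. It also shows that $M/b$ is bounded below in probability, and that conditioning on $\ell>0$ changes $P$ by $o(1)$.

Given $\mathcal F$, the $\ell$ families are independent. Their sizes are dominated by one Galton–Watson variable of finite variance. The Lindeberg theorem, Lemma 1 and Eq. (2) therefore give the following.

**Lemma 2.** *For bounded $f$, and conditionally on $\mathcal F$, the variables $m_T^{-1/2}\big(\Xi_t[f]-\sum_i\mathcal G_Tf(x_i)\big)$ are asymptotically jointly Gaussian and centered, with covariance*
$$\Gamma_T(f,f')=\langle f,(1+K_T)f'\rangle-e^{-\alpha_0T}\langle\mathcal G_Tf,\mathcal G_Tf'\rangle .\tag{B2}$$

## Appendix C: The backward formalism for laws

We multiply finite signed measures on configurations by convolution, so that the product of two laws is the law of an independent superposition. The unit $1$ is the law of the empty configuration, and $\|XY\|\le\|X\|\|Y\|$. Let $e_y$ be the law of one particle at $y$, and define
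$$I_j[F]=\int F(y_1,\dots,y_j)\prod_{i=1}^j(e_{y_i}-1)\,d\mu^{\otimes j},\qquad S=1+\tfrac12I_1[1].$$
Under $S$, the configuration is empty with probability $1/2$, and otherwise consists of one particle of law $\mu$. We measure the size of $X$ against a background of such particles:
$$|X|_a=\|XS^{\lfloor a\rfloor}\| .$$
This seminorm is nonincreasing in $a$. It satisfies $|XY|_a\le|X|_a\|Y\|$ and $|XY|_a\le|X|_{a/2}|Y|_{a/2}$.

**Lemma 3.** *We have $|I_j[F]|_a\le C_j\,a^{-j/2}\|F\|_2$.*

*Proof.* Regard $S$ as a law on $V\cup\{\emptyset\}$. The measure $I_1[f]$ has density $\tilde f$ with respect to $S$, where $\tilde f(y)=2f(y)$ and $\tilde f(\emptyset)=-2\langle1,f\rangle$. This density has mean zero and $L^2(S)$ norm at most $2\|f\|_2$. Applying this map in each variable turns $F$ into a function $\tilde F$. It has mean zero in each variable and norm at most $2^j\|F\|_2$.

Take $\lfloor a\rfloor+j$ independent samples from $S$, and weight their law by $\tilde F$ evaluated on any $j$ of them. Superposing the samples gives $I_j[F]S^{\lfloor a\rfloor}$. We may therefore average the weight over the $\binom{\lfloor a\rfloor+j}{j}\ge a^j/j!$ subsets. Different subsets give orthogonal weights, and the Cauchy–Schwarz inequality concludes the proof. ∎

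The process supplies its own background. Let $1+U_s(x)$ be the law, after time $s$, of the family of a particle at $x$. For fixed $T$, this family is empty with probability at least $q_0(1-e^{-\lambda T})$. By (A3), it consists of one particle at $y$ with density at least $c\,p(x)p(y)$. Thus
$$1+U_T(x)\ge c\,p(x)\,S .\tag{C1}$$
In particular, for one ancestor of law $\mu$, the variance of $\Xi_t[f]$ is at least $c\|f\|_2^2$. This proves $1+K\ge c>0$ in regime (A). In the other regimes $K\ge0$.

Now consider any laws $\Pi_i\ge c\,p(x_i)S$. Each is a mixture that selects $S$ with probability $c\,p(x_i)$. Chernoff's bound on the number of such selections gives
$$\Big\|X\prod_i\Pi_i\Big\|\le|X|_{cM/2}+\|X\|\,e^{-cM/8}.\tag{C2}$$

We next expand the law of one family. Set $\tau=t/2$ in regime (A) and $\tau=1$ otherwise, and define
$$U^1_s(z)=I_1[R_s(z,\cdot)],\qquad F_x=\lambda\nu_2\int_0^\tau ds\int dz\,\mathcal G_{\tau-s}(x,z)\,R_s(z,\cdot)^{\otimes2}.$$
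For $d\le3$ we have $\sup_x\|F_x\|_2<\infty$. Indeed, by (A3), the part $s\le\tau/2$ is bounded pointwise by $CK_\tau$, and the rest is bounded by a constant.

**Lemma 4.** *If $d\le2$, or if $d=3$ and $k_{\max}=2$, then $|U_\tau(x)|_a\le C\sqrt{w(x)/a}$ and*
$$\lim_{a\to\infty}a\int\mu(dx)\,\Big|U_\tau(x)-U^1_\tau(x)-\tfrac12I_2[F_x]\Big|_a=0 .\tag{C3}$$

*Proof.* Condition on the first reproduction event and absorb the linear term into $\mathcal G$. This gives the backward equation for laws,
$$U_s=U_s^1+\lambda\sum_kq_k\int_0^s\mathcal G_{s-u}\big[\Phi_k(U_u)\big]\,du,\qquad \Phi_k(U)=(1+U)^k-1-kU .\tag{C4}$$
Let $\Psi_k=\Phi_k-\binom k2U^2$. Since $1+U$ is a probability law, repeated use of $(1+U)^i-1=U\sum_{j<i}(1+U)^j$ gives
$$\Phi_k=UX_1=U^2X_2,\qquad \Psi_k=U^3X_3,\tag{C5}$$
with $\|X_1\|\le2k$, $\|X_2\|\le k^2$ and $\|X_3\|\le k^3$.

*Step 1: first order.* Let $\beta(s)=\sup_z\sqrt{a/w(z)}\,|U_s(z)|_a$, which is bounded for fixed $a$. Lemma 3 and Eqs. (A4), (C4) and (C5) give
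$$\beta(s)\le Cs^{-d/4}+C\int_0^s\beta(u)\,du .$$
Since $d<4$, Gronwall's lemma yields
$$|U_s(z)|_a+|U^1_s(z)|_a\le C\sigma_s(z),\qquad \sigma_s(z)=\Big(\frac{w(z)}{a\,s^{d/2}}\Big)^{1/2}.\tag{C6}$$

*Step 2: second order.* By (C4)–(C6),
$$\sqrt a\,|U_s-U_s^1|_a\le C\int_0^s\mathcal G_{s-u}\big[\sqrt a\,\min(1,\sigma_u^2)\big]\,du .$$
The bracket is at most $\sqrt w\,u^{-d/4}$ and tends to zero as $a\to\infty$. So the left-hand side is at most $C\sqrt w\,s^{1-d/4}$ and tends to zero pointwise. Consequently, $a|U_s^2-(U^1_s)^2|_a$ is at most $Cw\,s^{1-d/2}$ and also tends to zero. Dominated convergence gives
$$a\int_0^\tau ds\int\mu(dz)\,\big|U_s(z)^2-U^1_s(z)^2\big|_a\to0 .\tag{C7}$$
By (A1), we may thus replace $U^2$ by $(U^1)^2$ in the quadratic part of (C4). This part then becomes $\frac12I_2[F_x]$.

*Step 3: the remainder.* It remains to control the terms $\Psi_k$. They vanish when $k_{\max}=2$. When $d=1$, the quantity $a|\Psi_k|_a\le Ca\min(k^2\sigma_s^2,k^3\sigma_s^3)$ tends to zero and is at most $Ck^2ws^{-1/2}$, so dominated convergence applies.

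Let $d=2$. Fix $A>1$, and let $\Omega_k$ be the set of $(s,z)$ with $s\le\min(\tau,Ak^2w(z)/a)$. Outside $\Omega_k$, the bound $|\Psi_k|_a\le Ck^3\sigma_s^3$ integrates to at most $Ck^2A^{-1/2}/a$. The contribution of $\Omega_k$ to (C3) is controlled by
$$\varepsilon_k(a)=a\int\mu(dx)\,\Big|\iint_{\Omega_k}\mathcal G_{\tau-s}(x,z)\,\Psi_k(U_s(z))\,ds\,dz\Big|_a .$$

We first show that $\varepsilon_k\le C_Ak^2$. For the term $\Phi_k$ in $\Psi_k$, integrate the bound $|\Phi_k|_a\le Ck\sigma_s$ over $\Omega_k$. For the term $\binom k2U^2$, use (C7) and Lemma 3. The kernel that arises is nonnegative and bounded by $CF_x$.

We next show that $\varepsilon_k\to0$ for fixed $k$ and $A$. Let $V_\delta$ be the set of points at distance at least $\delta$ from $\partial V$. Since $\|\Psi_k\|\le C_k$, the part of $\Omega_k$ where $s<\delta/a$ or $z\notin V_\delta$ contributes at most $C_{k,A}(\delta+|V\setminus V_\delta|)$.

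On the rest of $\Omega_k$, we have $\delta/a\le s\le C/a$. Equation (C4) gives $\|U_s-U^1_s\|\le Cs$, so
$$\Psi_k=\sum_{j=3}^k\binom kj(U_s^1)^j+O(1/a)$$
in total variation. At fixed $s$, the integral over $z$ of the $j$th term has the form $I_j[F]$. By (A2) and (A3),
$$\|F\|_2^2\le C\iint_{V_\delta^2}\langle R_s(z,\cdot),R_s(z',\cdot)\rangle^j\,dz\,dz'\le Cs^{1-j}.$$
Lemma 3 gives $|I_j[F]|_a\le Ca^{-1/2}$. After integration over $s$, this part contributes $O(a^{-1/2})$ to $\varepsilon_k$. Letting $\delta\to0$ proves that $\varepsilon_k\to0$.

Since $\sum_kq_kk^2<\infty$, we obtain $\sum_kq_k\varepsilon_k\to0$. Letting $A\to\infty$ completes the proof. ∎

## Appendix D: Coarse-graining

Choose increasingly fine finite partitions of $V$, indexed by $r$, whose cells have positive measure and generate the Borel sets. Let $\pi_r$ be the projection onto functions that are constant on the cells. Let $B_r$ be the operation that resamples each particle independently within its cell, according to $\mu$. It is a contraction, it respects products, and
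$$B_rS=S,\qquad B_rI_j[F]=I_j[\pi_r^{\otimes j}F].$$

**Lemma 5.** *Under the hypotheses of Theorem 1, $\lim_{r\to\infty}\limsup\|P-B_rP\|=0$.*

*Proof.* Take $T=\tau$. Given $\mathcal F$, the law of $\Xi_t$ is $P^{\mathcal F}=\prod_i\Pi_i$, with $\Pi_i=1+U_\tau(x_i)$. Put $f_x=(1-\pi_r)R_\tau(x,\cdot)$, and write
$$\Pi_i-B_r\Pi_i=I_1[f_{x_i}]+Z(x_i).$$
Lemmas 3 and 4 give
$$\limsup_{a\to\infty}\,a\int|Z(x)|_a\,\mu(dx)\le C\int\|(1-\pi_r^{\otimes2})F_x\|_2\,\mu(dx).\tag{D1}$$

For $0\le u\le1$, the laws $\Pi_i^u=u\Pi_i+(1-u)B_r\Pi_i$ satisfy (C1). Differentiating their product and collecting the linear terms, we find
$$\frac{d}{du}\prod_j\Pi_j^u=I_1\Big[\sum_if_{x_i}\Big]\prod_j\Pi_j^u+\sum_i\Big\{Z(x_i)-I_1[f_{x_i}](\Pi_i^u-1)\Big\}\prod_{j\ne i}\Pi_j^u .$$
On the event $M\ge\eta b$, apply (C2) with $a=c\eta b$ and $c$ small. Integrating over $u$ gives
$$\|P^{\mathcal F}-B_rP^{\mathcal F}\|\le\frac C{\sqrt a}\Big\|\sum_if_{x_i}\Big\|_2+\sum_i\Big(|Z(x_i)|_a+\frac Ca\|f_{x_i}\|_2\sqrt{w(x_i)}\Big)+C\ell e^{-ca}.$$

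For each $y$, the function $x\mapsto f_x(y)$ is centered, by (A1). Hence (B1) gives
$$\mathbb E\Big\|\sum_if_{x_i}\Big\|_2^2\le Cb\int\|f_x\|_2^2\,\mu(dx).$$
The expectation of the second sum is computed from the mean measure $b\mu$. Using (D1), the expectation of the whole bound is asymptotically at most
$$C_\eta\Big[\Big(\int\|f_x\|_2^2\,d\mu\Big)^{1/2}+\int\|(1-\pi_r^{\otimes2})F_x\|_2\,d\mu\Big].$$
This tends to zero as $r\to\infty$, by dominated convergence. Finally, Lemma 1 allows us to let $\eta\to0$. ∎

Let $Y$ be the vector of particle numbers in the cells. Adding a particle to a cell $\mathcal C$ amounts to multiplying the law by $1+I_1[\mathbb 1_{\mathcal C}/\mu(\mathcal C)]$. Therefore (C2) and Lemma 3 give, for integer vectors $v$,
$$\|\mathrm{Law}(Y+v\mid\mathcal F)-\mathrm{Law}(Y\mid\mathcal F)\|\le C_{r,T}\,|v|\,M^{-1/2}.\tag{D2}$$
The same bound holds if all positions are resampled from $\mu$, because (C1) is preserved.

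**Lemma 6.** *Let $Y$ be an integer vector such that $(Y-y)/\sqrt m$ converges weakly to a nondegenerate Gaussian law as $m\to\infty$. Suppose that*
$$\lim_{\delta\to0}\limsup\sup_{|v|\le\delta\sqrt m}\|\mathrm{Law}(Y+v)-\mathrm{Law}(Y)\|=0 .$$
*If $\Theta$ is independent of $Y$ and uniform on the unit cube, then $(Y+\Theta-y)/\sqrt m$ converges in total variation.*

*Proof.* Given its fractional part, a real translate of $Y+\Theta$ is an integer translate. Adding an independent Gaussian vector of size $\delta$ to the rescaled variable thus changes its law by an amount that is asymptotically small with $\delta$. After this addition, weak convergence implies pointwise convergence of the densities. Scheffé's lemma gives convergence in $L^1$, and we let $\delta\to0$. ∎

## Appendix E: Proof of Theorem 1

Let $K_r=\pi_rK\pi_r$ and $W_r=K_r(1+K_r)^{-1}$. Define $\Lambda_r$ by Eq. (5) with $W_r$ in place of $W$, and define $\Lambda_{\infty,r}$ likewise by Eq. (7). We claim that, for fixed $r$ and $\rho$,
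$$\limsup\|B_rP-\min(\Lambda_r,\rho)Q\|\le\mathbb E(\Lambda_{\infty,r}-\rho)^+ .\tag{E1}$$
Given $Y$, the positions have the same distribution under $B_rP$ and $Q$, and $\Lambda_r$ is a function of $Y$. So (E1) concerns only the cell counts.

Let $\zeta$ be the function that equals $(Y_{\mathcal C}-m\mu(\mathcal C))/(\sqrt m\,\mu(\mathcal C))$ on each cell $\mathcal C$. Under $Q$, it is asymptotically a standard Gaussian vector in the range of $\pi_r$, or in the centered part of this range in regime (C). The ratio of the Gaussian densities with covariances $1+K_r$ and $1$ is
$$\det(1+K_r)^{-1/2}e^{\langle\zeta,W_r\zeta\rangle/2}=\Lambda_r\,\exp\Big[\frac1{2m}\sum_{x\in\Xi_t}W_r(x,x)-\frac12\,\mathrm{tr}\,W_r\Big].\tag{E2}$$
The last exponential tends to one in $Q$-probability.

*Regimes (A) and (B).* Under $P$, the vector $\zeta$ is asymptotically Gaussian with covariance $1+K_r$. In regime (A), this is the ordinary central limit theorem combined with Eq. (2).

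In regime (B), we use Lemma 2. By Eq. (2), the conditional mean $\sum_i\mathcal G_Tf(x_i)$ differs from $m\langle1,f\rangle$ by $O(\sqrt m\,e^{\alpha_0T/2})$ in mean square. Moreover, $\Gamma_T(f,f)\to\langle f,(1+K)f\rangle$. It suffices to let $T\to\infty$.

By (D2) and Lemma 6, the convergence under $P$ holds in total variation after adding $\Theta$. The same is true for the Poisson counts under $Q$. Equation (E2) then gives (E1).

*Regime (C).* We work conditionally on $\mathcal F$. Let $Q^{\mathcal F}$ be obtained from $P^{\mathcal F}$ by resampling all positions from $\mu$. Introduce
$$\zeta_0=\frac{n_t-\mathbb E[n_t\mid\mathcal F]}{\sqrt{m_T\,\Gamma_T(1,1)}} .$$
Since $n_t/m_T\to1$, we may normalize $\zeta$ by $\sqrt{m_T}$ instead of $\sqrt{n_t}$. The pair $(\zeta_0,\zeta)$ is then an invertible affine function of $Y$.

Under $Q^{\mathcal F}$, this pair is asymptotically standard Gaussian, by Lemma 2 and the multinomial central limit theorem. Under $P^{\mathcal F}$, its fluctuations about the mean are asymptotically Gaussian, by Lemma 2. Equation (D2) and Lemma 6 make both approximations valid in total variation.

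Now let $T\to\infty$. Note that $\alpha_0\le\lambda(\nu_1-1)<\lambda\nu_2$, because $\nu_2-\nu_1+1=\sum_kq_k(k-1)^2>0$. For centered $f$, Eqs. (A5) and (B2) give
$$\Gamma_T(f,f)\to\langle f,(1+K)f\rangle,\qquad \Gamma_T(1,1)\sim(\lambda\nu_2-\alpha_0)\|h\|_2^2\int_0^Te^{\alpha_0s}ds,$$
$$\Gamma_T(1,f)=O\Big(1+e^{\alpha_1T}+\int_0^Te^{\alpha_1s}ds\Big)=o\big(\Gamma_T(1,1)^{1/2}\big).$$
Furthermore, by (B1),
$$\mathbb E\Big(\sum_i\mathcal G_Tf(x_i)\Big)^2\le Cb\,e^{2\alpha_1T},$$
with $C$ independent of $T$. Since $m_T=\ell e^{\alpha_0T}$ and $\alpha_0>2\alpha_1$, the conditional mean of $\zeta$ tends to zero in probability.

Thus the Gaussian law of $(\zeta_0,\zeta)$ under $P^{\mathcal F}$ approaches a product law, with variance $1$ for $\zeta_0$ and covariance $1+K_r$ for $\zeta$. By (E2), the bound (E1) holds for $P^{\mathcal F}$ and $Q^{\mathcal F}$, with an error that vanishes in probability as $t\to\infty$ and then $T\to\infty$. The weight $\Lambda_r$ does not depend on $\mathcal F$, so averaging over $\mathcal F$ proves (E1).

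*Refining the partition.* We have $K_r\to K$ in Hilbert–Schmidt norm and $1+K_r\ge c$. Hence $W_r\to W$ in that norm, and ${\det}_2(1-W_r)\to{\det}_2(1-W)$. Let $H_r$ be the exponent in $\Lambda_r$. The second moment of a degenerate $U$-statistic gives, under either definition of $Q$,
$$\mathbb E_Q(H-H_r)^2\le\tfrac12\|W-W_r\|_2^2 .$$
Since $u\mapsto\min(e^u,\rho)$ is Lipschitz,
$$\lim_{r\to\infty}\limsup\,\mathbb E_Q\big|\min(\Lambda,\rho)-\min(\Lambda_r,\rho)\big|=0 .\tag{E3}$$

We finally use the Feldman–Hájek theorem [23]. If $K$ is bounded and symmetric with $1+K\ge c>0$, the centered Gaussian fields with covariances $1+K$ and $1$ are equivalent when $K$ is Hilbert–Schmidt, with density (7). They are mutually singular otherwise.

The $\Lambda_{\infty,r}$ are the densities of the restrictions of these fields to the partitions. They form a martingale that converges to $\Lambda_\infty$ in $L^1$. Combining Lemma 5, (E1) and (E3), we obtain
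$$\limsup\|P-\min(\Lambda,\rho)Q\|\le\mathbb E(\Lambda_\infty-\rho)^+ ,$$
which proves Eq. (6). The convergence in law of $\Lambda$ follows from (E2) and (E3). ∎

## Appendix F: Proof of Theorem 2

*Fast growth.* In regime (C), suppose that $\gamma=2\alpha_1-\alpha_0\ge0$. Then $\gamma<\alpha_0<\lambda\nu_2$. The eigenfunction $\varphi_1$ is bounded and centered, and
$$\Gamma_T(\varphi_1,\varphi_1)=\|\varphi_1\|_2^2\,(\lambda\nu_2-\gamma)\int_0^Te^{\gamma s}ds\to\infty .$$
By Lemma 2, whatever the conditional mean,
$$\limsup P\big(|\Xi_t[\varphi_1]|\le A\sqrt{n_t}\big)\le CA\,\Gamma_T(\varphi_1,\varphi_1)^{-1/2}$$
for every $T$. So this probability tends to zero. Under $Q$, the same event has probability at least $1-C/A^2$. Hence $\|P-Q\|\to2$. In what follows we may assume that $\alpha_0>2\alpha_1$ in regime (C).

*High dimension.* Let $d\ge4$. The weak limits of $\zeta$ found in Appendix E did not use the dimension. Therefore $\liminf\|P-Q\|$ is at least the distance between the Gaussian laws with covariances $1+K_r$ and $1$, for every $r$.

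In Eq. (1), keep only the times $|x-y|^2\le s\le2|x-y|^2$. The lower heat kernel bound then gives $K_\tau(x,y)\ge c|x-y|^{2-d}$ for nearby points in a compact subset of $V$. This kernel is not square integrable when $d\ge4$.

Up to an operator of finite rank, $K$ dominates the positive operator $K_\tau$. So $K$ is not Hilbert–Schmidt. By the Feldman–Hájek theorem, the Gaussian distances tend to $2$ as $r\to\infty$.

*Large litters.* Let $d=3$ and $T=\tau$. Let $\mathcal E_j(\epsilon)$ be the event that some ball of radius $\epsilon$ contains $j$ particles. Choose $k\ge j$ with $q_k>0$, and fix a compact set $V_0\subset V$ with nonempty interior.

Consider the following history for the particle at $x_i$. Its first reproduction event occurs in $V_0$, during the time interval $[t-\epsilon^2,t]$, and produces $k$ offspring. These have no further event and stay within distance $\epsilon$ of their birthplace. By (A3), this history has probability at least $c\,p(x_i)\epsilon^2$ for small $\epsilon$. Independence of the families gives
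$$P^{\mathcal F}(\mathcal E_j(\epsilon))\ge1-e^{-cM\epsilon^2}.\tag{F1}$$
On the other hand, a union bound gives
$$Q\big(\mathcal E_j(\epsilon),\,n\le Ab\big)\le C(Ab)^j\epsilon^{3(j-1)}.\tag{F2}$$
If $k_{\max}\ge4$, take $j=4$ and $\epsilon=b^{-9/20}$. Then $b\epsilon^2\to\infty$ and $b^4\epsilon^9\to0$. By Lemma 1, the event $\mathcal E_4(\epsilon)$ has probability tending to $1$ under $P$ and to $0$ under $Q$. This completes part (i).

*The borderline case.* Let $d=k_{\max}=3$, take $\epsilon=\delta b^{-1/2}$, and set $\mathcal E=\mathcal E_3(\epsilon)\cap\{n\le Ab\}$. By (F1) and Lemma 1, we can fix $A$ so that $\liminf P(\mathcal E)\ge c\delta^2$ for all small $\delta$.

Under $Q$, and given the cell counts, the probability of $\mathcal E_3(\epsilon)$ is at most
$$C\epsilon^6\max_{\mathcal C}\big(Y_{\mathcal C}/\mu(\mathcal C)\big)^3,$$
with $C$ independent of $r$. With probability tending to one, the maximum is at most $(2n)^3$. The weight $\min(\Lambda_r,\rho)$ is bounded, depends only on the cell counts, and has mean at most $1+o(1)$. Hence the measure $\min(\Lambda_r,\rho)Q$ gives $\mathcal E$ a mass of at most $CA^3\delta^6+o(1)$.

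Equation (E3) requires only $d\le3$, so the same bound holds for $\min(\Lambda,\rho)Q$. Therefore
$$\liminf\|P-\min(\Lambda,\rho)Q\|\ge c\delta^2-CA^3\delta^6 .$$
For small $\delta$, the right-hand side is positive and independent of $\rho$. This proves part (ii). ∎
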